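\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mft}{\mathfrak{t}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Realization of GKM fibrations\\ by regluing at one fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goertsches, Konstantis and Zoller proved that every fiberwise signed fibration of a $3$-valent GKM graph over an effective $2$-valent one comes from a projectivized equivariant rank $2$ bundle over a quasitoric $4$-manifold or $S^4$, and they equipped these spaces with (stably) almost complex, symplectic and K\"ahler structures. We give a short proof of their theorem. The bundle is a sum of two line bundles which, in the twisted case, is reglued at a single fixed point by an explicit $2\times 2$ matrix.
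\end{abstract}

\tableofcontents

\section{Introduction}

By Delzant's theorem \cite{Delzant}, a symplectic toric manifold can be built from its moment polytope, and it always carries an invariant K\"ahler structure. One step beyond the toric case the second assertion fails: Tolman \cite{Tolman} found a Hamiltonian $T^2$-action in dimension $6$, with six fixed points, which preserves no K\"ahler structure. The GKM graph \cite{GKM} of her example fibers over that of $\CC\PP^2$ in the sense of Guillemin--Sabatini--Zara \cite{GSZ}. Starting from this observation, Goertsches, Konstantis and Zoller \cite[Theorem 5.1]{GKZ} realized all fiberwise signed fibrations of $3$-valent over effective $2$-valent graphs as projectivizations $\PP(E)\to X$, and obtained infinitely many actions of Tolman's kind.

Their proof builds a principal bundle over each invariant sphere of $X$ from a cohomogeneity one group diagram. The parameters in these diagrams are adjusted until the pieces fit together around the one-skeleton. The result is extended over $X$ by obstruction theory in an equivariant classifying space, and is then smoothed. The realization problem has since been solved, without geometric structures, for a much larger class of $3$-valent graphs \cite{GKZ6}, and it has been studied for fibrations whose fiber is a full flag manifold \cite{GKWZ}.

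The purpose of this note is to prove the theorem of \cite{GKZ}, restated as Theorem \ref{thm:main}, by writing the bundle down. No result of \cite{GKZ} is used. The argument consists of the following steps.\\

\noindent{\bf Realization:} The graph of $\PP(E)$ and its isotropy groups depend only on the difference of the two weights of $E$ at each fixed point (Lemma \ref{lem:recognition}). Hence nothing has to be arranged along the spheres. For a fibration of product type, the required differences are the weights of a line bundle $L$, and $E=\underline{\CC}\oplus L$ works. For one of twisted type, they become the weights of a line bundle after changing one sign at one fixed point. We undo this change by regluing $\underline{\CC}\oplus L$ at that point with the matrix
\[
\begin{pmatrix} z^a&-\bar w^b\\ w^b&\bar z^a\end{pmatrix}.
\]
The bundle is smooth and defined on all of $X$ from the outset, so there is no extension problem.\\

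\noindent{\bf Geometric Structures:} The invariant almost complex structure on $X$ comes from a nowhere vanishing self-dual form, which exists by a dimension count. This replaces the appeal in \cite{GKZ} to omniorientations and Kustarev's theorem \cite{Kustarev}. For the symplectic and K\"ahler forms we keep the argument of \cite{GKZ} in a slightly shortened form. As there, it rests on a classical theorem of Schwarzenberger \cite{Schwarzenberger}.\\

\noindent{\bf Invariant K\"ahler Structures:} Section \ref{sec:invariant} is not part of the proof. There we use Lemma \ref{lem:recognition} once more to show that, over a Delzant $n$-gon, some realization is equivariantly K\"ahler whenever the number of interior vertices is not $n-1$. This existence question was raised in \cite[Remark 5.2]{GKZ}.\\

The tools are classical. The line bundles we start from are those of Davis--Januszkiewicz \cite{DJ}. For $a=b=1$ the matrix above is the clutching function of the quaternionic Hopf bundle, that is, the Atiyah--Bott--Shapiro representative of the Bott class \cite{ABS}, and regluing with it at a point is known in gauge theory as adding an instanton \cite{Taubes}. In GKM theory the closest construction known to us is that of \cite{GKZS4}, where equivariant $S^4$-bundles over $S^4$ are obtained by explicit clutching. The description of equivariant bundles through their isotropy representations is developed in general by Hambleton--Hausmann \cite{HH}. Our contribution is the observation that one such regluing realizes every twisted fibration over every base.

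\section{GKM fibrations in dimension 6}

This section recalls the definitions and extracts the little combinatorics that we need. Throughout, $T$ is a compact $2$-torus with integral lattice $\ZZ_\mft$ and weight lattice $\ZZ_\mft^*$. A weight $\beta$ is also regarded as a character $T\to S^1$, and $\CC_\beta$ is the corresponding representation. Manifolds and actions are smooth. A \emph{$T$-bundle} is a smooth $T$-equivariant complex vector bundle, and $\underline{\CC}$ is the trivial line bundle with fiber $\CC_0$.

\subsection{GKM graphs}

Let $M$ be a closed orientable $T$-manifold with finitely many fixed points. Suppose that its \emph{one-skeleton} $M_1$, the union of the orbits of dimension at most one, is a finite union of invariant $2$-spheres. The \emph{GKM graph} of $M$ has the fixed points as vertices and these spheres as edges. An edge is labelled by the weight of its tangent plane at a fixed point, which is defined up to sign. An invariant almost complex structure determines the sign at the initial point of each oriented edge, and gives the \emph{signed} GKM graph.

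An abstract \emph{GKM graph} is a finite connected regular graph without loops, with labels $\alpha(e)=\alpha(\bar e)\in\ZZ_\mft^*/\pm1$ that are pairwise linearly independent at each vertex. Here $\bar e$ is the reverse of the oriented edge $e$. The graph must admit a \emph{compatible connection}. This is a family of bijections $\nabla_e$ from the edges leaving the initial vertex of $e$ to those leaving its terminal vertex, with $\nabla_ee=\bar e$, $\nabla_{\bar e}=\nabla_e^{-1}$ and
\[
\alpha(\nabla_ef)\equiv\pm\alpha(f)\mod\alpha(e).
\]
In a \emph{signed} GKM graph the labels lie in $\ZZ_\mft^*$, one has $\alpha(\bar e)=-\alpha(e)$, and the congruence holds with the plus sign. A graph is \emph{effective} if the labels at each vertex generate $\ZZ_\mft^*$.

\begin{defn}[\cite{GSZ,GKZ}]
A \emph{(signed) GKM fibration} $\pi\colon\Gamma\to B$ of (signed) GKM graphs maps vertices to vertices, collapses the \emph{vertical} edges, and maps the remaining \emph{horizontal} edges at each vertex $p$ bijectively to the edges at $\pi(p)$, preserving labels. Moreover, $\Gamma$ must have a compatible connection $\nabla$ which preserves verticality and, on pairs of horizontal edges, covers a compatible connection of $B$.

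A GKM fibration is \emph{fiberwise signed} if the labels of the vertical edges $f$ are lifted to weights $\tilde\alpha(f)=-\tilde\alpha(\bar f)$ and $\nabla$ can be chosen with $\tilde\alpha(\nabla_ef)\equiv\tilde\alpha(f)\bmod\alpha(e)$. In particular, signed fibrations are fiberwise signed.
\end{defn}

Fibers are assumed to be connected. This is implicit in \cite{GKZ}, and is clearly necessary for a realization by a projective bundle.

\subsection{Fibrations over polygons}

From now on $\pi\colon\Gamma\to B$ is a fiberwise signed GKM fibration, $\Gamma$ is $3$-valent, and $B$ is $2$-valent and effective. Thus $B$ is an $n$-gon with $n\geq2$. Its vertices $v_i$ and its edges $e_i$, from $v_i$ to $v_{i+1}$, are indexed modulo $n$. Let $\gamma_i$ represent the label of $e_i$; if $B$ is signed, $\gamma_i$ is the label itself. By effectiveness, $\gamma_{i-1},\gamma_i$ is a basis of $\ZZ_\mft^*$. Hence $T_i=\ker\gamma_i$ is a circle, generated by a primitive vector $\lambda_i\in\ZZ_\mft$, and $\lambda_{i-1},\lambda_i$ is a basis of $\ZZ_\mft$. Two weights are congruent modulo $\gamma_i$ exactly when they agree on $\lambda_i$.

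Each fiber of $\pi$ is a single edge. For a vertex $p$ of $\Gamma$, let $\phi(p)$ be the value of $\tilde\alpha$ on the vertical edge leaving $p$. The two vertices of a fiber have opposite values of $\phi$, and the definitions give
\begin{equation}\label{eq:rule}
\phi(p)(\lambda_i)=\phi(p')(\lambda_i)\neq0\qquad\text{whenever a lift of $e_i$ joins $p$ to $p'$.}
\end{equation}
Lift the path $e_1,\ldots,e_n$ to a path with vertices $p_1,\ldots,p_{n+1}$, and put $\alpha_i=\phi(p_i)$. Then
\[
\alpha_i\equiv\alpha_{i+1}\bmod\gamma_i\quad(1\leq i\leq n),\qquad\alpha_{n+1}=\pm\alpha_1 .
\]
The fibration is of \emph{product type} if the last sign is $+$, and of \emph{twisted type} otherwise. Finally we set
\[
k_i=\alpha_i(\lambda_i)\neq0\qquad(1\leq i\leq n).
\]
In \cite{GKZ} integers $k_i$ are defined by $\alpha_i=k_i\gamma_{i-1}-k_{i-1}\gamma_i$, for a particular choice of signs of the $\gamma_i$. Since $\gamma_{i-1}(\lambda_i)=\pm1$, they agree with ours up to signs, which will not matter.

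\section{Realization of GKM fibrations}

We say that a projectivized $T$-bundle $\rho\colon\PP(E)\to X$ \emph{realizes} $\pi$ if the GKM graphs of $\PP(E)$ and $X$ can be identified with $\Gamma$ and $B$, preserving labels, so that $\rho$ induces $\pi$.

\begin{thm}[Goertsches--Konstantis--Zoller]\label{thm:main}
Let $\pi\colon\Gamma\to B$ be a fiberwise signed GKM fibration of a $3$-valent graph over an effective $2$-valent graph with $n$ vertices.
\begin{enumerate}
\item There is a rank $2$ $T$-bundle $E$ over a $T$-manifold $X$ such that $\rho\colon\PP(E)\to X$ realizes $\pi$. Here $X=S^4$ if $n=2$, and $X$ is a quasitoric $4$-manifold if $n\geq3$. Both $X$ and $\PP(E)$ carry invariant stably almost complex structures compatible with $\rho$. All isotropy groups of $\PP(E)$ are connected if and only if $k_i=\pm1$ for all $i$.
\item If $\pi$ is a signed fibration, then $X$ and $\PP(E)$ carry invariant almost complex structures for which $d\rho$ is complex linear and the induced fibration of signed graphs is $\pi$.
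\item Suppose that $B$ is the boundary of a Delzant polygon, and let $X$ be the associated toric surface, with an invariant K\"ahler form $\omega_X$. Then every realization $\PP(E)\to X$ carries a K\"ahler structure, with form $\omega_K$, for which $\rho$ is holomorphic, and an invariant symplectic form $\omega_S$, for which the action is Hamiltonian. Both forms are compatible with $\rho$ and $\omega_X$, and they are symplectomorphic.
\end{enumerate}
\end{thm}

\begin{rem}
In part 3, \emph{compatible} means of the form $\kappa+C\rho^*\omega_X$, with $C>0$ and $\kappa$ closed and symplectic on the fibers. The statement in \cite{GKZ} calls $\rho$ a ``(holomorphic) symplectomorphism''. As the dimensions differ, we read this as the property just described, which is the one proved in \cite[Section 6.2]{GKZ}. Taking $X$ to be the toric surface is no restriction, because a quasitoric $4$-manifold is determined by its graph up to equivariant diffeomorphism \cite{OR}.
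\end{rem}

In this section we construct $E$ and determine the isotropy groups. The geometric structures are the subject of Section \ref{sec:structures}.

\subsection{The base}\label{sec:base}

For $n=2$, let $X$ be the unit sphere in $\CC_{\gamma_1}\oplus\CC_{\gamma_2}\oplus\RR$. For $n\geq3$, let $X$ be the quasitoric manifold over an $n$-gon with characteristic vectors $\lambda_1,\ldots,\lambda_n$. It exists because consecutive $\lambda_i$ form bases; see \cite{DJ} and \cite[Section 7.3]{BP}. We use only the following standard properties.
\begin{itemize}
\item $X$ is closed and simply connected, with fixed points $v_1,\ldots,v_n$. Its one-skeleton $X_1$ is a union of invariant spheres $S_1,\ldots,S_n$, where $S_i$ joins $v_i$ to $v_{i+1}$. The spheres meet only at fixed points, and transversally.
\item The isotropy group is $T_i$ on $S_i\setminus\{v_i,v_{i+1}\}$ and trivial on $X\setminus X_1$. The weights at $v_i$ are $\pm\gamma_{i-1}$ and $\pm\gamma_i$, so the GKM graph of $X$ is $B$.
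\item $X$ has an invariant stably almost complex structure. For $n\geq3$ this is \cite[Corollary 7.3.15]{BP}, and for $n=2$ it follows from $TS^4\oplus\RR\cong S^4\times(\CC_{\gamma_1}\oplus\CC_{\gamma_2}\oplus\RR)$.
\end{itemize}
The toric surface of a Delzant polygon with boundary $B$ also has these properties.

\subsection{Reduction to the fixed points}

\begin{lem}\label{lem:recognition}
Let $E\to X$ be a rank $2$ $T$-bundle whose two weights at $v_i$ differ by $\pm\alpha_i$, for $i=1,\ldots,n$. Then $\PP(E)\to X$ realizes $\pi$. Its isotropy groups are all connected if and only if $k_i=\pm1$ for all $i$.
\end{lem}

\begin{proof}
The fiber $\PP(E_{v_i})$ is an invariant sphere with two fixed points, at which its tangent weights are $\alpha_i$ and $-\alpha_i$. Identify these points with the vertices of $\Gamma$ over $v_i$, so that the weight at $p$ is $\phi(p)$.

The circle $T_i$ fixes $S_i$, so it acts on the fibers of $E|_{S_i}$ with constant weights. These differ by $\pm k_i\neq0$. The two weight subbundles are therefore $T$-invariant line bundles, and they define two equivariant sections of $\PP(E)|_{S_i}$. These sections are invariant spheres with label $\pm\gamma_i$. The weight of $T_i$ on the vertical tangent line is $k_i$ along one of them and $-k_i$ along the other. So the section through a fixed point $p$ over $v_i$ ends at the unique fixed point $p'$ over $v_{i+1}$ with $\phi(p')(\lambda_i)=\phi(p)(\lambda_i)$. By \eqref{eq:rule}, the lift of $e_i$ at $p$ ends at the same vertex. Thus these $n$ fibers and $2n$ sections form the graph $\Gamma$.

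The isotropy groups of the points of $\PP(E)$ that are not fixed are as follows:
\begin{itemize}
\item over $v_i$, the group $\ker\alpha_i$;
\item over $S_i\setminus\{v_i,v_{i+1}\}$, the circle $T_i$ on the two sections, and a cyclic group of order $|k_i|$ off them;
\item over $X\setminus X_1$, the trivial group.
\end{itemize}
Hence the spheres found above make up the whole one-skeleton. Since $\PP(E)$ is orientable, it realizes $\pi$. If all isotropy groups are connected, then all $k_i=\pm1$. Conversely, $k_i=\alpha_i(\lambda_i)=\pm1$ implies that $\alpha_i$ is primitive, so that $\ker\alpha_i$ is connected as well.
\end{proof}

\subsection{A vector bundle with prescribed weights}

\begin{lem}\label{lem:line}
Let $\beta_i$ be weights, indexed modulo $n$, with $\beta_i\equiv\beta_{i+1}\bmod\gamma_i$ for all $i$. Then there is a $T$-line bundle $L\to X$ with weight $\beta_i$ at $v_i$.
\end{lem}

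\begin{proof}
The circle $T_i$ rotates the normal bundle $N_i$ of $S_i$ with weight $\pm1$. Give $N_i$ the complex structure for which this weight is $1$ on $\lambda_i$. The pullback of $N_i$ to an invariant tubular neighborhood of $S_i$ has a tautological section, which is equivariant and vanishes only on $S_i$. Use this section to glue the pullback to $\underline{\CC}$ over $X\setminus S_i$, and call the result $L_i$.

The weight of $L_i$ is zero at fixed points outside $S_i$. At a fixed point in $S_i$, the fiber of $L_i$ is the tangent plane of the other sphere $S_j$ through that point. Its weight therefore takes the value $1$ on $\lambda_i$ and $0$ on $\lambda_j$. Now put $m_i=\beta_i(\lambda_i)=\beta_{i+1}(\lambda_i)$ and
\[
L=L_1^{m_1}\otimes\cdots\otimes L_n^{m_n}.
\]
The weight of $L$ at $v_i$ takes the values $m_{i-1},m_i$ on the basis $\lambda_{i-1},\lambda_i$, so it equals $\beta_i$.
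\end{proof}

\begin{prop}\label{prop:bundle}
There is a rank $2$ $T$-bundle $E\to X$ whose two weights at $v_i$ differ by $\pm\alpha_i$, for $i=1,\ldots,n$.
\end{prop}

\begin{proof}
If $\pi$ is of product type, apply Lemma \ref{lem:line} to $\beta_i=\alpha_i$ and take $E=\underline{\CC}\oplus L$.

Suppose that $\pi$ is of twisted type. Since $\alpha_1$ is a multiple of neither $\gamma_1$ nor $\gamma_n$, we can write
\[
\alpha_1=a\mu+b\nu\qquad\text{with }\mu=\pm\gamma_1,\quad\nu=\pm\gamma_n\quad\text{and integers }a,b>0.
\]
Put $\beta_1=-a\mu+b\nu$, and $\beta_i=\alpha_i$ for $2\leq i\leq n$. Then
\[
\beta_1\equiv\alpha_1\equiv\beta_2\bmod\gamma_1,\qquad\beta_1\equiv-\alpha_1=\alpha_{n+1}\equiv\beta_n\bmod\gamma_n,
\]
so Lemma \ref{lem:line} provides a line bundle $L$ with weights $\beta_i$. The bundle $\underline{\CC}\oplus L$ has the required weights at every fixed point except $v_1$.

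Identify an invariant neighborhood $U$ of $v_1$ with a ball in $\CC_\mu\oplus\CC_\nu$, with coordinates $(z,w)$. Extend a nonzero vector of $L_{v_1}$ to a section, and average it against the character $\beta_1$. After shrinking $U$, this gives an equivariant trivialization $L|_U\cong U\times\CC_{\beta_1}$. For $(z,w)\in U$ consider the linear map
\[
g(z,w)=\begin{pmatrix} z^a&-\bar w^b\\ w^b&\bar z^a\end{pmatrix}\colon\ \CC_{-a\mu}\oplus\CC_{b\nu}\longrightarrow\CC_0\oplus\CC_{\beta_1}.
\]
Its determinant $|z|^{2a}+|w|^{2b}$ vanishes only at $v_1$. It is also equivariant: for $t\in T$, with $r=\mu(t)$ and $s=\nu(t)$ in $S^1$, we have
\[
g(rz,sw)\begin{pmatrix} r^{-a}&0\\0&s^b\end{pmatrix}=\begin{pmatrix}1&0\\0&r^{-a}s^b\end{pmatrix}g(z,w).
\]
Hence $g$ glues $U\times(\CC_{-a\mu}\oplus\CC_{b\nu})$ and $(\underline{\CC}\oplus L)|_{X\setminus\{v_1\}}$, over $U\setminus\{v_1\}$, to a $T$-bundle $E$ on $X$. The weights of $E$ at $v_1$ are $-a\mu$ and $b\nu$, which differ by $\alpha_1$. The weights at the other fixed points are unchanged.
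\end{proof}

Together, Lemma \ref{lem:recognition} and Proposition \ref{prop:bundle} prove part 1 of Theorem \ref{thm:main}, apart from the stable structure on $\PP(E)$.

\begin{ex}
For Tolman's graph one has $X=\CC\PP^2$, $\gamma_1+\gamma_2+\gamma_3=0$, and
\[
\alpha_1=\gamma_3-\gamma_1,\qquad\alpha_2=-\gamma_1-\gamma_2,\qquad\alpha_3=\gamma_3-\gamma_2 .
\]
Thus $a=b=1$ and $\beta_1=\gamma_1+\gamma_3$. As $\beta_1-\beta_2=\gamma_1$, the bundle $L$ has degree one. So $E$ arises from $\cO\oplus\cO(1)$ by regluing at one point with the clutching function of the Hopf bundle.
\end{ex}

\section{Geometric structures on the realization}\label{sec:structures}

\subsection{(Stably) almost complex structures}

The vertical tangent bundle $V$ of $\PP(E)$ is a complex $T$-line bundle, and an invariant metric splits
\begin{equation}\label{eq:split}
T\PP(E)\cong V\oplus\rho^*TX.
\end{equation}
So an invariant (stably) almost complex structure on $X$ induces one on $\PP(E)$ which is compatible with $\rho$. This completes part 1. In the almost complex case, the weights at a fixed point $p$ are $\phi(p)$ and the two weights of $X$ at $\rho(p)$. Part 2 therefore follows from the next proposition. It is a case of Kustarev's theorem \cite{Kustarev}, whose plan of extending from the one-skeleton we follow (see also \cite{GP}).

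\begin{prop}
If $B$ is signed, then $X$ has an invariant almost complex structure with weights $\gamma_i$ and $-\gamma_{i-1}$ at $v_i$.
\end{prop}

\begin{proof}
Fix an invariant metric, so that $TX|_{S_i}=TS_i\oplus N_i$. Orient these two plane bundles so that their weights at $v_i$ are $\gamma_i$ and $-\gamma_{i-1}$, and let $J$ be the rotation by $\pi/2$ in each. At $v_{i+1}$, the weight of $TS_i$ is $-\gamma_i$. The weight of $N_i$ there is $\pm\gamma_{i+1}$, and it agrees with $-\gamma_{i-1}$ on $\lambda_i$. The sign is $+$, because the connection of $B$ gives $\gamma_{i+1}\equiv-\gamma_{i-1}\bmod\gamma_i$. Hence the structures defined along $S_i$ and $S_{i+1}$ agree at $v_{i+1}$. We obtain an invariant orthogonal complex structure $J$ on $TX|_{X_1}$ with the required weights.

Since $X_1$ is connected, $J$ is compatible with an orientation of $X$. Orthogonal complex structures inducing this orientation correspond to rays in the rank $3$ bundle $\Lambda^+$ of self-dual $2$-forms. It thus suffices to extend the fundamental form $\sigma$ of $J$ to an invariant section of $\Lambda^+$ without zeros.

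First extend $\sigma$ to any smooth section by a partition of unity, using $\sigma(z,0)+\sigma(0,w)-\sigma(0,0)$ in coordinates where two spheres cross. Then average over $T$. The zeros of the result form a compact subset of $X\setminus X_1$. There the action is free, so invariant sections of $\Lambda^+$ are sections of a rank $3$ bundle over the surface $(X\setminus X_1)/T$. As $3>2$, a generic compactly supported perturbation removes all zeros.
\end{proof}

\subsection{Symplectic and K\"ahler structures}

We prove part 3 along the lines of \cite[Section 6.2]{GKZ}. Schwarzenberger's theorem \cite[Theorem 9]{Schwarzenberger} states that a rank $2$ complex vector bundle on a smooth projective surface admits a holomorphic structure if its first Chern class is of type $(1,1)$. The toric surface $X$ is projective, and its second cohomology is generated by the classes of the curves $S_i$. Hence $E$ has a holomorphic structure, which need not be invariant. Then $\rho$ is holomorphic and $\PP(E)$, being a projective bundle over a compact K\"ahler manifold, has a K\"ahler form $\kappa_0$ \cite[Section 3.3.2]{Voisin}.

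Let $\kappa_1$ be the average of $\kappa_0$ over $T$, and put
\[
\kappa_s=(1-s)\kappa_0+s\kappa_1,\qquad\omega_s=\kappa_s+C\rho^*\omega_X\qquad(0\leq s\leq1).
\]
The forms $\kappa_s$ are closed and cohomologous. They are positive on the fibers, because $T$ permutes the fibers and preserves their orientations. So $\kappa_s\wedge\rho^*\omega_X^2$ is a volume form. Since
\[
\omega_s^3=3C^2\,\kappa_s\wedge\rho^*\omega_X^2+O(C)
\]
uniformly in $s$, all $\omega_s$ are symplectic for large $C$, as in Thurston's argument \cite{Thurston}. The form $\omega_K=\omega_0$ is K\"ahler, and $\omega_S=\omega_1$ is invariant. They are joined by a path of cohomologous symplectic forms, hence symplectomorphic by Moser's theorem \cite{Moser}. The action on $(\PP(E),\omega_S)$ is Hamiltonian because $\PP(E)$ is simply connected. This proves Theorem \ref{thm:main}.\qed

\begin{rem}
For large $C$, the form $\omega_S$ is positive on the three weight planes at each fixed point, oriented by \eqref{eq:split} and the complex structure of $X$. So its signed GKM graph is $\Gamma$, with the horizontal edges signed as in the polygon.
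\end{rem}

\subsection{Invariant K\"ahler structures}\label{sec:invariant}

Let $\pi$ be a signed fibration over the boundary of a Delzant $n$-gon. A vertex of $\Gamma$ is \emph{interior} if the cone spanned by its three labels is all of $\mft^*$. By \cite[Section 7]{GKZ}, a twisted fibration with $n-1$ interior vertices and $n\neq4$ has no realization with an invariant K\"ahler structure. Lemma \ref{lem:recognition} shows that no other number of interior vertices is obstructed. The bundles we use generalize the Euler sequence, as do those of Kaneyama \cite{Kaneyama}, and their existence could also be read off from Klyachko's classification \cite{Klyachko}.

\begin{prop}
If the number of interior vertices of $\Gamma$ is not $n-1$, then $\pi$ has a realization $\PP(E)\to X$ with an invariant K\"ahler structure.
\end{prop}

\begin{proof}
The weights of $X$ at $v_i$ are $\gamma_i$ and $-\gamma_{i-1}$, and up to an overall sign
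\[
\alpha_i=|k_{i-1}|\gamma_i\pm|k_i|(-\gamma_{i-1}).
\]
The fiber over $v_i$ contains one interior vertex if the sign is $+$, and none otherwise. By assumption, the number of minus signs is not $1$. We can therefore color the edges of $B$ with at most three colors so that the color changes exactly at the vertices with a minus sign.

For $c=1,2,3$, let $D_c$ be the sum of the divisors $|k_i|S_i$ over the edges of color $c$. No point lies on all three $D_c$. Their canonical invariant sections thus span a subbundle $\cO$, and
\[
E=\big(\cO(D_1)\oplus\cO(D_2)\oplus\cO(D_3)\big)/\cO
\]
is a holomorphic $T$-bundle. At $v_i$, the bundles $\cO(S_{i-1})$ and $\cO(S_i)$ have weights $\gamma_i$ and $-\gamma_{i-1}$, and the other $\cO(S_j)$ have weight zero. So the weights of $E$ at $v_i$ are $0$ and $|k_{i-1}|\gamma_i-|k_i|\gamma_{i-1}$ if the color does not change there. They are $|k_{i-1}|\gamma_i$ and $-|k_i|\gamma_{i-1}$ if it does. In both cases they differ by $\pm\alpha_i$, and Lemma \ref{lem:recognition} applies. Since $T$ acts holomorphically on $\PP(E)$, the average of any K\"ahler form is an invariant K\"ahler form.
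\end{proof}

\end{document}
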